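\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Cs}{C_{\operatorname{sum}}}

\begin{document}
\title{Capacity Region of Multi-source Fading Gaussian Relay Networks to Within a Constant Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider layered multi-source Gaussian relay networks with $M\geq2$ hops and fast fading. Jeon, Chung, and Jafar found their degrees of freedom (DoF) region for isotropic fading when the size of the smallest layer divides $M$, and Shomorony and Avestimehr later attained the cut-set DoF without these restrictions. Both results leave an error of $o(\log P)$ at signal-to-noise ratio $P$. We determine the capacity region to within a constant that depends neither on $P$ nor on $M$. The result holds for all layer sizes, for multi-antenna nodes and general message set, and for every fading distribution with finite differential entropy and a finite logarithmic moment. The scheme matches channel realizations to the conjugates of a matrix of algebraic integers and cancels the interference over a finite ring. For Rayleigh fading with $K$ nodes per layer, the gap is at most $\log K+O(1)$ bits per user. For two users and uniform phase fading, it tends to zero as $P$ grows. We also show that a fading density alone does not guarantee a constant gap, and that large Rayleigh fading networks stay a constant per user below the cut-set bound.
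\end{abstract}

\section{Introduction}
\IEEEPARstart{T}{he} capacity of a Gaussian relay network with one source and one destination is known to within a constant number of bits \cite{ADT}. When several source--destination (S--D) pairs share the network, each destination has to be protected from the other sessions, and most results concern only the degrees of freedom (DoF). For a single hop, interference alignment gives each pair one half DoF \cite{CJ}. Under symmetric fading, pairing channel realizations gives each pair about half of its interference-free rate at any signal-to-noise ratio (SNR) \cite{NGJV}.

Relays can remove the factor of one half. Jeon, Chung, and Jafar \cite{JCJ} studied layered networks with $M$ hops and $K_m$ nodes in layer $m$. Their amplify-and-forward relays wait for channel matrices whose product is diagonal. For isotropic fading, the total DoF achieved is the largest divisor of $M$ not exceeding $\min_m K_m$. Gou \emph{et al.} \cite{Gou} achieved two DoF with two users, two relays, and two hops. Shomorony and Avestimehr \cite{SA} then introduced aligned network diagonalization, which achieves $\min_m K_m$ DoF for every $M\geq 2$ and extends to multi-antenna nodes. This settles the capacity up to $o(\log P)$, where $P$ is the SNR.

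Bounded gaps have been obtained in special cases. For two users and two hops, Jeon, Wang, and Gastpar \cite{JWG} approximated the sum capacity to within about $4.7$ bits for Rayleigh fading and $4$ bits for uniform phase fading. They list the case of $K$ users as unknown. For Rayleigh fading networks with $K$ nodes per layer and a \emph{single} destination, Niesen, Nazer, and Whiting \cite{NNW} obtained a gap of $7K^3+5K\log K$ bits at any depth. Their computation alignment matches the phases of channel realizations so that compute-and-forward \cite{NG} sees integer channels. A gap logarithmic in the depth, again for one destination, is given in \cite{KOE}.

In this paper we obtain a bounded gap for any number of S--D pairs, any $M\geq2$, and fading that need have no symmetry. The following example shows the mechanism. Let $\theta_\pm=(1\pm\sqrt5)/2$, and suppose that the channel matrix of a hop alternates between
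\begin{equation}
\begin{bmatrix}1&\theta_+\\1&1\end{bmatrix}\quad\mbox{and}\quad\begin{bmatrix}1&\theta_-\\1&1\end{bmatrix}.
\end{equation}
Each transmitter picks integers $a,b$ and sends $a+b\theta_+$ followed by $a+b\theta_-$. Each receiver then observes the two conjugates of one element of the ring $\mathbb{Z}[\theta_+]$. Such pairs form a lattice, so the noise can be removed although the channel is irrational. We show that, after a scaling \emph{that does not depend on the required precision}, almost all realizations of a fading channel can be grouped into sets of approximate conjugates in this way. We can also prescribe the reduction of the algebraic channel modulo a prime. This lets the relays make the last hop undo all the others.

Several ingredients come from earlier work. Channel matching is due to \cite{NGJV,JCJ}, and its use for computation to \cite{NNW}. Compute-and-forward with conjugate algebraic coefficients was proposed for block fading by Lyu, Campello, and Ling \cite{LCL}. The substitution that inverts the channel is a finite-ring form of the one in \cite{SA}; Hong and Caire \cite{HC} combined it with compute-and-forward for two users. Our approximation lemma adapts the rounding argument of Fekete and Szeg\H{o} \cite{FS}. The limiting distributions of conjugate algebraic integers are characterized in \cite{Smith,OS}. We need several variables and a prescribed reduction, and we give a direct proof.

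Section II describes the model and Section III states the results. Section IV gives the scheme for layers of equal size, and Section V treats general networks. Section VI concludes. Appendix I proves the approximation lemma, and Appendix II proves two further converses.

\section{System Model}
Logarithms are to base two, $\log^+x=\max\{\log x,0\}$, $\hh(\cdot)$ is differential entropy, and $\gamma=0.577\ldots$ is Euler's constant.

\subsection{Gaussian Relay Networks}
As in \cite{JCJ}, there are $M+1$ layers, where $M\geq2$, and layer $m$ has $K_m$ full-duplex nodes. Hop $m$ is described by
\begin{equation}
\mathbf{y}_m[t]=\bH_m[t]\mathbf{x}_m[t]+\mathbf{z}_m[t],
\end{equation}
where $\bH_m[t]=(h_{ji,m}[t])$ is a $K_{m+1}\times K_m$ complex matrix. The noise entries are i.i.d.\ $\mathcal{N}_{\mathbb{C}}(0,1)$, and each input satisfies $E|x_{i,m}[t]|^2\leq P$. The tuple $(\bH_1[t],\ldots,\bH_M[t])$ is i.i.d.\ over $t$. Channels, noises, and messages are mutually independent.

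The transmitters and receivers of hop $m$ learn $\bH_m[t]$ at time $t$. Our scheme needs no other channel state information (CSI), so it uses less than is assumed in \cite{JCJ}. Our outer bounds hold even if all nodes know all channel matrices in advance.

\subsection{Channel Distributions}
We always assume $E\log(1+\|\bH_m\|_F^2)<\infty$. For a random vector $\mathbf{h}=(h_1,\ldots,h_r)\in\mathbb{C}^r$ with such a logarithmic moment, define
\begin{equation}\label{eq:tau}
\tau(\mathbf{h})=\min_{1\leq k\leq r}\ \inf_{c}\ E\log\big|h_k-c(h_1,\ldots,h_{k-1})\big|^2,
\end{equation}
where $c$ ranges over Borel functions with finitely many values. Thus $\tau$ measures how well a coefficient can be predicted from the earlier ones. Adding a constant vector does not change $\tau$, scaling by $\lambda>0$ adds $\log\lambda^2$, and deleting coordinates cannot decrease it.

List the entries of each $\bH_m$ in any fixed order, which submatrices inherit, and put $\tau=\min_m\tau(\bH_m)$. Our hypothesis on the fading is $\tau>-\infty$.

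\begin{remark}\label{rem:circ}
If the $h_k$ are independent and circularly symmetric, Jensen's formula gives $E\log|h_k-c|=E\log\max\{|h_k|,|c|\}$ for constant $c$. Hence $\tau(\mathbf{h})=\min_kE\log|h_k|^2$. In particular, $\tau=\log e^{-\gamma}$ for i.i.d.\ $\mathcal{N}_{\mathbb{C}}(0,1)$ (Rayleigh) fading, and $\tau=0$ for i.i.d.\ coefficients uniform on the unit circle (uniform phase fading). By the Kac--Bernstein theorem, an isotropic matrix with two or more i.i.d.\ entries is Gaussian, so the distributions of \cite{JCJ} are included.
\end{remark}

The next lemma covers correlated, asymmetric, and non-identically distributed coefficients.

\begin{lemma}
If $\hh(\mathbf{h})>-\infty$, then $\tau(\mathbf{h})>-\infty$.
\end{lemma}
\begin{IEEEproof}
Let $f_0(z)=\mathbf{1}_{|z|\leq1}/(2\pi|z|)$ and $f_1(z)=1/(\pi(1+|z|^2)^2)$, which are densities on $\mathbb{C}$. Given $k$ and $c=c(z_1,\ldots,z_{k-1})$, consider the density
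\[
f(\mathbf{z})=\frac{f_0(z_k-c)+f_1(z_k)}{2}\prod_{l\neq k}f_1(z_l)\geq\frac{1}{4\pi^r|z_k-c|\prod_l(1+|z_l|^2)^2}.
\]
Then $\hh(\mathbf{h})\leq-E\log f(\mathbf{h})\leq E\log|h_k-c|+2\sum_lE\log(1+|h_l|^2)+\log(4\pi^r)$, uniformly in $c$.
\end{IEEEproof}

\subsection{Problem Statement}
Let $K=K_1=K_{M+1}$. Source $i$ has a uniform message $W_i$ of rate $R_i$ for destination $i$, and the messages are independent. A source transmits a function of its message and its CSI. A relay transmits a function of its past observations and its CSI. The capacity region $\mathcal{C}$ is the closure of the set of rate tuples achievable with vanishing error probability, and $\Cs$ is the sum capacity. The cut-set DoF region is
\begin{equation}
\mathcal{D}=\Big\{(d_1,\ldots,d_K)\in[0,1]^K\ \Big|\ \sum_id_i\leq\min_mK_m\Big\}.
\end{equation}

\subsection{Multi-antenna and General Message Set}
More generally, node $i$ of layer $m$ may have $L_{i,m}$ antennas, each with power $P$. Source $i$ may have a message of rate $R_{ji}$ for every destination $j$, and $K_1$ may differ from $K_{M+1}$. Put $L_m=\sum_iL_{i,m}$, so that $\bH_m$ is $L_{m+1}\times L_m$. We write $\mathcal{C}_g$ for the capacity region and $\mathcal{D}_g$ for the set of nonnegative $(d_{ji})$ such that, for all $i$ and $j$,
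\begin{equation}\label{eq:Dg}
\sum_{i'}d_{ji'}\leq L_{j,M+1},\qquad\sum_{j'}d_{j'i}\leq L_{i,1},\qquad\sum_{i',j'}d_{j'i'}\leq\min_mL_m.
\end{equation}

\section{Main Results}
With $L_m=K_m$ in the single-antenna case, define
\begin{equation}
\underline{R}=\log^+(2^{\tau}P),\qquad\overline{R}=\max_mE\log\big(e+L_mP\|\bH_m\|_F^2\big).
\end{equation}
Treating $P\leq2^{-\tau}$ and $P>2^{-\tau}$ separately shows that, for every $P$,
\begin{equation}\label{eq:gap}
\overline{R}-\underline{R}\leq\max_mE\log\big(e+2^{-\tau}L_m\|\bH_m\|_F^2\big).
\end{equation}

\begin{theorem}\label{th:main}
For every Gaussian relay network with $M\geq2$ and $\tau>-\infty$, and for every $P>0$,
\begin{equation}
\underline{R}\,\mathcal{D}\subseteq\mathcal{C}\subseteq\overline{R}\,\mathcal{D}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section V.
\end{IEEEproof}

Dividing by $\log P$ recovers the DoF region with no condition on $M$. The gap (\ref{eq:gap}) is independent of $P$ and does not accumulate over the hops.

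\begin{corollary}\label{co:ray}
Let $K_m=K$ for all $m$, with Rayleigh fading. Then
\begin{equation}\label{eq:ray}
K\log^+(e^{-\gamma}P)\leq\Cs\leq E\log\det(e\bI+P\bH_1\bH_1^\dagger).
\end{equation}
The two bounds differ by at most $K\log(e+e^\gamma K)$. As $P\to\infty$, their difference tends to $K(\frac12+\frac13+\cdots+\frac1K)\log e$.
\end{corollary}

\begin{corollary}\label{co:phase}
Let $K_m=2$ for all $m$, with uniform phase fading. Then $\Cs=2\log P+o(1)$ as $P\to\infty$.
\end{corollary}

Corollary \ref{co:ray} lowers the $O(K^3)$ gap of \cite{NNW} to $O(K\log K)$, even though the destinations now decode separately. For $K=2$, the gaps at high SNR in the two corollaries are about $1.44$ bits and zero. The gaps in \cite{JWG}, which uses no CSI at the sources, are $4.7$ and $4$ bits. Corollary \ref{co:phase} also shows that no positive constant can be added to $\tau$ in Theorem \ref{th:main}.

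\begin{theorem}\label{th:gen}
For every Gaussian relay network with multi-antenna nodes and general message set, if $M\geq2$ and $\tau>-\infty$, then $\underline{R}\,\mathcal{D}_g\subseteq\mathcal{C}_g\subseteq\overline{R}\,\mathcal{D}_g$ for every $P>0$.
\end{theorem}
\begin{IEEEproof}
See Section V.
\end{IEEEproof}

The last theorem shows that neither the hypothesis nor the gap can be dropped.

\begin{theorem}\label{th:conv}
(a) Let $M=K_1=K_2=K_3=2$. Let the channel coefficients be independent and $\mathcal{N}_{\mathbb{C}}(0,1)$, except for $h=h_{12,1}$, whose distribution is arbitrary. Then
\begin{equation}\label{eq:weak}
\Cs\leq\log(e+4P)+E\log(e+P|h|^2)+\log e.
\end{equation}
(b) Let $K_m=K$ for all $m$, with Rayleigh fading. For all sufficiently large $K$ and all $M\geq2$,
\begin{equation}
\liminf_{P\to\infty}\Big(E\log\det(\bI+P\bH_1\bH_1^\dagger)-\Cs\Big)\geq K/50.
\end{equation}
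\end{theorem}
\begin{IEEEproof}
See Appendix II.
\end{IEEEproof}

For example, let $h$ be circularly symmetric with $|h|=2^{-1/U}$, where $U$ is uniform on $(0,1)$. Then $h$ is bounded and has a density, but $E\log|h|=-\infty$. By (\ref{eq:weak}), $\Cs-2\log P\to-\infty$. So the existence of a density, which is enough for the DoF result of \cite{SA}, is not enough for Theorem \ref{th:main}.

\section{Achievable Rate for Networks with $K$ Nodes per Layer}
In this section all nodes have one antenna and $K_m=K$ for all $m$. We first turn each hop into a noiseless linear map over a finite ring, and then cancel the interference in that ring.

Let $\mathbb{G}=\mathbb{Z}[\sqrt{-1}]$. Let $p\equiv3\pmod4$ be a prime, so that $\mathbb{F}=\mathbb{G}/p\mathbb{G}$ is a field with $p^2$ elements.

\subsection{Algebraic Channel Matching}
For algebraic integers $\mathbf{a}=(a_1,\ldots,a_r)$, let $\cO=\mathbb{G}[a_1,\ldots,a_r]$ and let $F$ be its field of fractions. Let $\Sigma$ be the set of embeddings $F\to\mathbb{C}$ that fix $\mathbb{G}$, and let $N=|\Sigma|$. We use the following standard facts. The map $x\mapsto(\sigma(x))_{\sigma\in\Sigma}$ sends $\cO$ to a full lattice in $\mathbb{C}^N$ and $F$ to a dense subset. Also, $|\cO/x\cO|=\prod_\sigma|\sigma(x)|^2$ for nonzero $x\in\cO$.

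Given $\mathbf{h}\in\mathbb{C}^r$ and $\delta>0$, draw a square grid of side $\delta$ in $\mathbb{C}$. Translate it so that each $h_k$ lies on a grid line with probability zero. A \emph{cell} is a product of $r$ open squares of the grid.

\begin{lemma}\label{le:alg}
Suppose that $\tau(\mathbf{h})>0$. For every such grid, every $p$, and every $\epsilon>0$, there are algebraic integers $a_1,\ldots,a_r$ with the following properties.
\begin{enumerate}
\item Every $\sigma(\mathbf{a})$ lies in a cell, and $|\{\sigma\,|\,\sigma(\mathbf{a})\in C\}|\leq(1+\epsilon)N\Pr(\mathbf{h}\in C)$ for every cell $C$.
\item There are positive multiples $D_1,\ldots,D_r$ of $p$ and an isomorphism $\cO/p\cO\cong\mathbb{F}[u_1,\ldots,u_r]/(u_1^{D_1},\ldots,u_r^{D_r})$ that sends $a_k$ to $u_k$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix I.
\end{IEEEproof}

The condition $\tau(\mathbf{h})>0$ does not involve $\delta$. Higher precision therefore costs only a larger degree $N$, which affects the delay but not the rate.

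\subsection{Computation over One Hop}
\begin{lemma}\label{le:hop}
Consider a hop with a $K\times K$ channel matrix $\bH$. Let $0<R<\log P+\tau(\bH)$ and $p>2^R$. There is a ring
\begin{equation}
\mathcal{R}=\mathbb{F}[u_{11},u_{12},\ldots,u_{KK}]/(u_{11}^{D_{11}},u_{12}^{D_{12}},\ldots,u_{KK}^{D_{KK}}),\qquad p\mid D_{ji},
\end{equation}
with the following property. Whenever $|\mathcal{R}|^k\leq2^{nR}$, there is a code of length $n$ in which transmitter $i$ is given $\mathbf{w}_i\in\mathcal{R}^k$ and receiver $j$ decodes
\begin{equation}\label{eq:hop}
\mathbf{w}_j+\sum_{i=1}^Ku_{ji}\mathbf{w}_i.
\end{equation}
Its error probability tends to zero as $n\to\infty$, uniformly in $k$ and in the $\mathbf{w}_i$.
\end{lemma}
\begin{IEEEproof}
Choose $\lambda>0$ with $-\tau(\bH)<\log\lambda^2<\log P-R$. Choose $\epsilon\in(0,1/3)$ so that $\lambda_1=(1+3\epsilon)\lambda$ satisfies
\begin{equation}\label{eq:slack}
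(1+3\epsilon)R<\log(P/\lambda_1^2),
\end{equation}
and put $\delta=\epsilon\lambda/(K\sqrt{2P})$. Since $\tau(\lambda\bH-\bI)>0$, Lemma \ref{le:alg} applies to the entries of $\lambda\bH-\bI$. It gives a matrix $(a_{ji})$ and a ring $\cO$. Put $\mathbf{A}=\bI+(a_{ji})$ and $\mathcal{R}=\cO/p\cO$.

Let $s=\lfloor n/((1+2\epsilon)N)\rfloor$, and take $n$ large enough that $s\geq2$ and $Ns\geq n/(1+3\epsilon)$. Since $|\mathcal{R}|=p^{2N}$ and $p>2^R$, we have $Nk\leq n/2$, so $k\leq s$. Let $\pi:\cO^s\to\mathcal{R}^k$ reduce the first $k$ coordinates modulo $p$.

\emph{1) Matching:} Each time slot from the second on is assigned to the first $\sigma$ that has fewer than $s$ slots and for which $\sigma(\mathbf{A})-\bI$ and $\lambda\bH[t]-\bI$ lie in the same cell. If there is no such $\sigma$, the slot is idle. This rule is causal. By Lemma \ref{le:alg}, a cell $C$ is asked for at most $\frac{1+\epsilon}{1+2\epsilon}n\Pr(\lambda\bH-\bI\in C)$ slots. Only finitely many cells are involved. By the law of large numbers, every $\sigma$ receives $s$ slots with probability tending to one.

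\emph{2) Lattice:} Regard $\cO^s$ as a lattice in $(\mathbb{C}^s)^\Sigma$, and let
\[
\cB(\rho)=\{(\mathbf{x}_\sigma)_{\sigma\in\Sigma}\ |\ \|\mathbf{x}_\sigma\|\leq\rho\sqrt{s}\mbox{ for all }\sigma\}.
\]
Let $\mathfrak{q}$ be a maximal ideal of $\cO$, and let $q=|\cO/\mathfrak{q}|$. Define $\beta>0$ by requiring the volume of $\cB(\lambda_1)$ to be $q/n$ times the covolume of $\beta\cO^s$. For fixed $n$ we may let $q\to\infty$, and $\beta$ is then proportional to $q^{-1/(2Ns)}$. For large $n$, and then large $q$, the following hold.
\begin{itemize}
\item[(i)] Every translate of $\cB(\lambda_1)$ contains at most $2q/n$ points of $\beta\cO^s$.
\item[(ii)] For each $\mathbf{w}\in\mathcal{R}^k$, at least $nq$ points $\mathbf{x}\in\pi^{-1}(\mathbf{w})$ satisfy $\beta\mathbf{x}\in\cB(\sqrt P)$.
\item[(iii)] If $\mathbf{x}\in\cO^s$ is nonzero and $\beta\mathbf{x}\in\cB(2\sqrt P)$, then $\mathbf{x}\not\equiv\mathbf{0}\pmod{\mathfrak{q}}$.
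\end{itemize}
Indeed, as $\beta\to0$, lattice point counts in a convex body are asymptotic to volume ratios, uniformly over translates. This gives (i). The count in (ii) is asymptotic to $(q/n)(P/\lambda_1^2)^{Ns}|\mathcal{R}|^{-k}$, and the factor multiplying $q/n$ grows exponentially in $n$ by (\ref{eq:slack}). For (iii), a nonzero $x\in\mathfrak{q}$ has $\prod_\sigma|\sigma(x)|^2\geq q$. Hence $\max_\sigma|\beta\sigma(x)|\geq\beta q^{1/(2N)}$, which tends to infinity because $s\geq2$.

\emph{3) Encoding:} The nodes share a vector $\mathbf{v}\in(\cO/\mathfrak{q})^s$, elements $c_1,\ldots,c_K\in\cO/\mathfrak{q}$, and a permutation of $\{1,\ldots,s\}$, all uniform and independent. They extract these from $\bH[1]$, whose distribution has no atoms because $\tau(\bH)>-\infty$. Transmitter $i$ selects $\mathbf{x}_i\in\cO^s$ with
\[
\pi(\mathbf{x}_i)=\mathbf{w}_i,\qquad\beta\mathbf{x}_i\in\cB(\sqrt P),\qquad\mathbf{v}^T\mathbf{x}_i\equiv c_i\pmod{\mathfrak{q}},
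\]
and is silent if there is none. Each candidate in (ii) meets the last condition with probability $1/q$, and these events are pairwise independent by (iii). By Chebyshev's inequality, the selection fails with probability at most $1/n$.

The transmitter sends the coordinates of $\beta\sigma(\mathbf{x}_i)$ in the slots of $\sigma$, in the order given by the permutation. As the order is uniform, the expected power in every slot is at most $P$.

\emph{4) Decoding:} Suppose that matching and encoding succeed. Let $\mathbf{t}_j=\sum_i[\mathbf{A}]_{ji}\mathbf{x}_i\in\cO^s$. In the slots of $\sigma$, the entries of $\lambda\bH[t]$ and $\sigma(\mathbf{A})$ differ by at most $\sqrt2\delta$. After reordering, receiver $j$ therefore has
\[
\lambda\mathbf{y}_j=\beta\mathbf{t}_j+\boldsymbol{\Delta}_j+\lambda\mathbf{z}_j,\qquad\boldsymbol{\Delta}_j\in\cB(\epsilon\lambda),
\]
where $\mathbf{z}_j$ is standard Gaussian and independent of $\mathbf{v}$. It looks for a unique $\mathbf{t}\in\cO^s$ with
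\[
\lambda\mathbf{y}_j-\beta\mathbf{t}\in\cB((1+2\epsilon)\lambda),\qquad\mathbf{v}^T\mathbf{t}\equiv\sum_i[\mathbf{A}]_{ji}c_i\pmod{\mathfrak{q}}.
\]
With probability tending to one, $\mathbf{z}_j\in\cB(1+\epsilon)$, and then $\mathbf{t}_j$ qualifies.

Any other solution gives a nonzero $\boldsymbol{\xi}=\mathbf{t}-\mathbf{t}_j$ with $\mathbf{v}^T\boldsymbol{\xi}\equiv0$ and $\beta\boldsymbol{\xi}\in\lambda\mathbf{z}_j+\cB(\lambda_1)$. This set does not depend on $\mathbf{v}$, and it lies in $\cB(2\lambda_1)\subseteq\cB(2\sqrt P)$. By (i), (iii), and the union bound, such a $\boldsymbol{\xi}$ exists with probability at most $2/n$. The receiver outputs $\pi(\mathbf{t}_j)$, which equals (\ref{eq:hop}).
\end{IEEEproof}

\subsection{Interference Cancellation and Achievable Rate}
\begin{theorem}\label{th:KK}
If $K_m=K$ for all $m$ and $M\geq2$, then $(\underline{R},\ldots,\underline{R})\in\mathcal{C}$.
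\end{theorem}
\begin{IEEEproof}
We may assume $\underline{R}>0$. Fix $0<R<\underline{R}$ and $p>\max\{MK^2,2^R\}$. Let $\mathcal{R}_m$ be the ring that Lemma \ref{le:hop} gives for hop $m$. We compare all these rings with
\[
\mathcal{T}=\mathbb{F}[u_{11},u_{12},\ldots,u_{KK}]/(u_{11}^p,u_{12}^p,\ldots,u_{KK}^p).
\]
Let $\mathfrak{m}$ be the ideal of $\mathcal{T}$ generated by the $u_{ji}$. It is nilpotent, so the matrix $\mathbf{J}=\bI+(u_{ji})$ is invertible over $\mathcal{T}$.

In characteristic $p$, every element of $\mathfrak{m}$ has zero $p$th power. The substitution $u_{ji}\mapsto[\mathbf{J}^{1-M}-\bI]_{ji}$ therefore defines an $\mathbb{F}$-algebra endomorphism $\phi$ of $\mathcal{T}$. It acts on $\mathfrak{m}^l/\mathfrak{m}^{l+1}$ as multiplication by $(1-M)^l$, which is nonzero because $2\leq M<p$. Hence $\phi$ is an automorphism. Applied entrywise, it satisfies
\begin{equation}\label{eq:phi}
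\phi\big(\mathbf{J}\,\phi^{-1}(\mathbf{w})\big)=\mathbf{J}^{1-M}\mathbf{w}\qquad\mbox{for all }\mathbf{w}\in\mathcal{T}^K.
\end{equation}

Write each monomial of $\mathcal{R}_m$ as $u^{p\mathbf{b}+\mathbf{c}}$, where all entries of $\mathbf{c}$ lie in $\{0,\ldots,p-1\}$. Send it to $u^{\mathbf{c}}$ in a copy of $\mathcal{T}$ indexed by $\mathbf{b}$. Since $p\mid D_{ji}$, this identifies the vector space $\mathcal{R}_m$ with a direct sum of copies of $\mathcal{T}$. The two multiplications by $u_{ji}$ agree, except on the fraction $1/p$ of monomials with $c_{ji}=p-1$.

Let $\nu$ be the largest common multiple of the numbers $\dim_{\mathbb{F}}\mathcal{R}_m$ with $|\mathbb{F}|^\nu\leq2^{nR}$. Then $\log|\mathbb{F}|^\nu=nR-O(1)$. Use Lemma \ref{le:hop} on hop $m$ with $k=\nu/\dim_{\mathbb{F}}\mathcal{R}_m$. The inputs and outputs of every node are now identified with elements of one space $\mathcal{V}$ of dimension $\nu$, a direct sum of copies of $\mathcal{T}$. Barring errors, hop $m$ acts on $\mathcal{V}^K$ as
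\[
\mathbf{J}+\mathbf{E}_m,\qquad\operatorname{rank}_{\mathbb{F}}\mathbf{E}_m\leq K^2\nu/p.
\]

The relays in layers $2,\ldots,M-1$ forward what they decode. The relays in layer $M$ apply $\phi^{-1}$ before forwarding, and the destinations apply $\phi$. Each node can do this on its own. By (\ref{eq:phi}), the end-to-end map is
\[
\phi\,(\mathbf{J}+\mathbf{E}_M)\,\phi^{-1}(\mathbf{J}+\mathbf{E}_{M-1})\cdots(\mathbf{J}+\mathbf{E}_1)=\bI+\mathbf{E},\qquad\operatorname{rank}_{\mathbb{F}}\mathbf{E}\leq MK^2\nu/p.
\]
Source $i$ takes its message from the kernel of $\mathbf{E}$ restricted to the $i$th summand of $\mathcal{V}^K$. This kernel has dimension at least $(1-MK^2/p)\nu$. By linearity, $\mathbf{E}$ annihilates the tuple of messages, so each destination obtains exactly its own message.

Send $B$ successive message tuples in $B+M-1$ blocks of length $n$, with a delay of one block per layer. The inputs of a hop are independent of its channels and noises in the current block, so Lemma \ref{le:hop} applies. The total error probability vanishes as $n\to\infty$. Every pair thus achieves $\frac{B}{B+M-1}(1-MK^2/p)R$. Let $B\to\infty$, $p\to\infty$, and $R\to\underline{R}$.
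\end{IEEEproof}

\section{Capacity Region for General Networks}
Theorem \ref{th:main} follows from Theorem \ref{th:gen} by taking one antenna per node and $R_{ji}=0$ for $j\neq i$. We prove Theorem \ref{th:gen} and then the corollaries.

\subsection{Inner Bound}
We use the reduction to virtual S--D pairs from \cite{JCJ}. The constraints (\ref{eq:Dg}) describe a network flow with integer capacities, so every vertex $(d_{ji})$ of $\mathcal{D}_g$ is integral. For each $(i,j)$, pair $d_{ji}$ antennas of source $i$ with $d_{ji}$ antennas of destination $j$, using no antenna twice. Select $\sum_{i,j}d_{ji}$ antennas in each relay layer. Both steps are possible by (\ref{eq:Dg}). Passing to submatrices does not decrease $\tau$, so Theorem \ref{th:KK} gives $\underline{R}\,(d_{ji})\in\mathcal{C}_g$. Time sharing gives all of $\underline{R}\,\mathcal{D}_g$.

\subsection{Outer Bound}
The following form of the cut-set estimate allows for power control.

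\begin{lemma}\label{le:cut}
Let $\mathbf{G}$ be a random $b\times a$ matrix with squared singular values $\lambda_1,\ldots,\lambda_s$, where $s=\min\{a,b\}$. Let $E\|\mathbf{x}\|^2\leq aP$, and let $\mathbf{z}$ be standard Gaussian and independent of $(\mathbf{G},\mathbf{x})$. Then
\[
\hh(\mathbf{G}\mathbf{x}+\mathbf{z}\,|\,\mathbf{G})-\hh(\mathbf{z})\leq E\sum_{l=1}^s\log(e+aP\lambda_l/s).
\]
\end{lemma}
\begin{IEEEproof}
By the singular value decomposition, the left side is at most $E\sum_l\log(1+\lambda_lP_l)$, where the powers $P_l$ depend on $\mathbf{G}$ and $\sum_lEP_l\leq aP$. Since $x\leq e^{x-1}$, for any $P'>0$ we have
\begin{equation}\label{eq:pc}
1+\lambda_lP_l\leq(e+\lambda_lP')\,e^{P_l/P'-1}.
\end{equation}
Set $P'=aP/s$, take logarithms, sum over $l$, and take expectations.
\end{IEEEproof}

Condition on all channel matrices. By Fano's inequality and data processing, $n\sum_{i,j}R_{ji}\leq\hh(\mathbf{y}_m^n)-\hh(\mathbf{z}_m^n)+o(n)$ for each $m$. Applying Lemma \ref{le:cut} in each slot gives $\sum_{i,j}R_{ji}\leq\min\{L_m,L_{m+1}\}\overline{R}$. The same argument for the rows of $\bH_M$ belonging to destination $j$ gives $\sum_iR_{ji}\leq L_{j,M+1}\overline{R}$. After the messages of all other sources are revealed, the columns of $\bH_1$ belonging to source $i$ give $\sum_jR_{ji}\leq L_{i,1}\overline{R}$. This proves Theorem \ref{th:gen}.

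\subsection{Rayleigh Fading and Uniform Phase Fading}
When all $K_m=K$, Lemma \ref{le:cut} gives the upper bound in (\ref{eq:ray}) for any fading. By monotone convergence, in both corollaries it equals $K\log P+E\log|\det\bH_1|^2+o(1)$. The lower bounds follow from Theorem \ref{th:KK} and Remark \ref{rem:circ}.

For Rayleigh fading, Jensen's inequality shows that the upper bound is at most $K\log(e+KP)$. This gives the gap for all $P$. By the QR decomposition, $|\det\bH_1|^2$ is a product of Gamma variables with shapes $1,\ldots,K$. Therefore
\begin{equation}\label{eq:logdet}
E\ln|\det\bH_1|^2=\sum_{k=1}^K\Big(-\gamma+\sum_{l=1}^{k-1}\frac1l\Big)=K\Big(-\gamma+\sum_{l=2}^K\frac1l\Big),
\end{equation}
which gives the limiting gap in Corollary \ref{co:ray}.

For uniform phase fading with $K=2$, $|\det\bH_1|$ is distributed as $|1-\omega|$, where $\omega$ is uniform on the unit circle. Since $E\log|1-\omega|=0$, Corollary \ref{co:phase} follows.

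\section{Concluding Remarks}
\subsection{Summary}
With two or more hops and $\tau>-\infty$, each degree of freedom allowed by the cut-set bound carries a rate of at least $\log P+\tau$. This determines the capacity region to within the constant (\ref{eq:gap}). The offset $\tau$ is exact for two users with uniform phase fading.

\subsection{Discussions}
We have not determined how the smallest possible gap grows with $K$. For Rayleigh fading, large $K$, and high SNR, our results place the distance from the cut-set bound between $1/50$ and $\log K$ bits per user. Our scheme also uses CSI at the sources, and we have made no attempt to control its delay.

Lemma \ref{le:hop} applies to the single-hop interference channel as well. Let transmitter $i$ use the span of the monomials of $\mathcal{R}$ that have even total degree in the diagonal variables $u_{11},u_{22},\ldots,u_{KK}$ and degree at most $D_{ii}-2$ in $u_{ii}$. The odd part of (\ref{eq:hop}) is then $u_{jj}\mathbf{w}_j$, which determines $\mathbf{w}_j$. Letting $p\to\infty$ gives every user the rate $\underline{R}/2$, without the symmetry required in \cite{NGJV}.

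\section*{Appendix I\\Algebraic Integers with a Prescribed Distribution}
We prove Lemma \ref{le:alg} by induction on $r$, with the grid and $p$ fixed. For $r=0$, take $\cO=\mathbb{G}$. For $r\geq1$, put $\mathbf{h}'=(h_1,\ldots,h_{r-1})$. We obtain $a_1,\ldots,a_{r-1}$ from the induction hypothesis and then construct the minimal polynomial of $a_r$.

\subsection*{Conditional Distributions}
For each cell $C\subseteq\mathbb{C}^{r-1}$ with $P_C=\Pr(\mathbf{h}'\in C)>0$, let $\mu_C$ be the distribution of $h_r$ given $\mathbf{h}'\in C$. Put
\[
b_C=\inf_{z\in\mathbb{C}}\int\log|z-w|\,d\mu_C(w).
\]
Taking $z=0$ shows that $\sum_CP_C\max\{b_C,0\}\leq E\log^+|h_r|<\infty$. Let $\mathcal{F}$ be a finite family of these cells. In (\ref{eq:tau}), use functions that are constant on each cell of $\mathcal{F}$ and zero elsewhere. This gives
\[
\sum_{C\in\mathcal{F}}P_Cb_C\geq\tau(\mathbf{h})/2-E\big[\mathbf{1}_{\mathbf{h}'\notin\bigcup\mathcal{F}}\,\log^+|h_r|\big].
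\]
Hence every $b_C$ is finite, and $\sum_CP_Cb_C$ converges absolutely to a positive number.

Apply the induction hypothesis to $\mathbf{h}'$ with $\eta$ in place of $\epsilon$, obtaining $\cO$, $F$, $\Sigma$, and $N$. Write $\mu_\sigma=\mu_C$ and $b_\sigma=b_C$, where $C$ is the cell containing $\sigma(a_1,\ldots,a_{r-1})$. The fraction of embeddings in a cell $C$ lies between $P_C-\eta$ and $(1+\eta)P_C$. By dominated convergence, $N^{-1}\sum_\sigma b_\sigma\to\sum_CP_Cb_C$ as $\eta\to0$. We can therefore fix $\eta>0$ with
\begin{equation}\label{eq:eta}
(1+\eta)^2\leq1+\epsilon,\qquad\sum_\sigma(b_\sigma-\eta)>0.
\end{equation}

\subsection*{A Polynomial over $F$}
Fix $\sigma$. Let $\mathcal{A}$ be a compact subset of $\{|w|\leq T\}$ that misses the grid lines. Let $\Gamma_\sigma$ be the union of the boundaries of the squares that meet $\mathcal{A}$. For $z\in\Gamma_\sigma$ we have $|z-w|\leq(1+T+2\delta)(1+|w|)$, so
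\[
\int_{\mathcal{A}}\log|z-w|\,d\mu_\sigma\geq b_\sigma-\mu_\sigma(\mathcal{A}^c)\log(1+T+2\delta)-\int_{\mathcal{A}^c}\log(1+|w|)\,d\mu_\sigma.
\]
The measure $\mu_\sigma$ has a logarithmic moment and gives no mass to the grid lines. The last two terms, and $\mu_\sigma(\mathcal{A}^c)$, can thus be made arbitrarily small: first take $T$ large, and then let $\mathcal{A}$ carry almost all the mass of the disc. So we may assume that $\mu'=\mu_\sigma(\cdot\,|\,\mathcal{A})$ satisfies
\[
\mu'\leq(1+\eta/2)\mu_\sigma,\qquad\int\log|z-w|\,d\mu'(w)\geq b_\sigma-\eta/2\quad\mbox{for all }z\in\Gamma_\sigma.
\]

Draw $\zeta_1,\zeta_2,\ldots$ independently from $\mu'$, and let $g_\sigma(z)=\prod_{l=1}^d(z-\zeta_l)$. The function $\log|z-w|$ is continuous on the compact set $\Gamma_\sigma\times\mathcal{A}$. Hence the strong law of large numbers holds for $d^{-1}\log|g_\sigma(z)|$ uniformly on $\Gamma_\sigma$. Almost surely, for all large $d$:
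\begin{itemize}
\item[(A)] $|g_\sigma|>\rho_\sigma$ on $\Gamma_\sigma$, where $\rho_\sigma=2^{d(b_\sigma-\eta)}$.
\item[(B)] All zeros of $g_\sigma$ lie in open squares whose boundaries belong to $\Gamma_\sigma$, and each square $S$ contains at most $(1+\eta)\mu_\sigma(S)d$ of them.
\end{itemize}
Fix such polynomials, with the same $d$ for all $\sigma$. Both properties survive small changes of the non-leading coefficients. Since $F$ is dense in $\mathbb{C}^N$, we may assume that $g_\sigma=\sigma(g)$ for a single monic $g\in F[z]$. By (\ref{eq:eta}), $\rho=(\prod_\sigma\rho_\sigma)^{1/N}$ exceeds one.

\subsection*{Rounding to a Polynomial over $\cO$}
Choose a prime $\ell\neq p$ that is unramified in $F$, and put $Q=p\ell^2$. We claim that there is a constant $c_0$ such that, for all positive $(t_\sigma)$ with $\prod_\sigma t_\sigma=1$ and all $x\in F$, some $y\in Q\cO$ satisfies
\begin{equation}\label{eq:round}
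|\sigma(x-y)|\leq c_0t_\sigma\qquad\mbox{for all }\sigma.
\end{equation}
Indeed, Minkowski's convex body theorem gives a nonzero $\alpha\in\cO$ with $|\sigma(\alpha)|\leq c_1t_\sigma$, where $c_1$ depends only on $\cO$. Since $Q\cO$ is a full lattice, some $y'\in Q\cO$ has $|\sigma(x/\alpha-y')|\leq c_2$ for all $\sigma$, where $c_2$ depends only on $Q\cO$. Take $y=\alpha y'$ and $c_0=c_1c_2$.

Let $c_3$ be the maximum of $\sum_{l=0}^{d-1}|z|^l$ over $\bigcup_\sigma\Gamma_\sigma$. Choose $J$ with $c_0c_3\sum_{j>J}\rho^{-j}<1$. Write $g=z^d(1+w)$, where $w\in z^{-1}F[z^{-1}]$. By the binomial theorem, the $Jd$ coefficients of $g^\kappa$ that follow the leading one are fixed $F$-linear combinations of the numbers $\binom{\kappa}{i}=\frac{\kappa}{i}\binom{\kappa-1}{i-1}$, where $1\leq i\leq Jd$. They all lie in $Q\cO$ once $\kappa$ is divisible by a suitable integer. Fix such a $\kappa>J$ that is also a multiple of $p$.

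We now choose $e_{jl}\in F$ so that
\begin{equation}\label{eq:f}
f=g^\kappa+\sum_{j=J+1}^{\kappa}\sum_{l=0}^{d-1}e_{jl}\,z^lg^{\kappa-j}\ \in\ z^{\kappa d}+p\ell+Q\cO[z].
\end{equation}
The polynomials $z^lg^{\kappa-j}$ are monic, and there is one of each degree below $(\kappa-J)d$. Take them in order of decreasing degree. Each $e_{jl}$ moves one coefficient into the required coset of $Q\cO$ and leaves the higher ones unchanged. By (\ref{eq:round}) with $t_\sigma=(\rho_\sigma/\rho)^j$, this can be done with $|\sigma(e_{jl})|\leq c_0(\rho_\sigma/\rho)^j$. By (A), on $\Gamma_\sigma$ we then have
\[
\left|\frac{\sigma(f)}{g_\sigma^\kappa}-1\right|\leq c_0c_3\sum_{j>J}\rho^{-j}<1.
\]
By Rouch\'e's theorem, $\sigma(f)$ has $\kappa$ times as many zeros as $g_\sigma$ in each square of (B). These account for all $\kappa d$ zeros of $\sigma(f)$.

\subsection*{Adjoining a Root}
By (\ref{eq:f}), all non-leading coefficients of $f$ lie in $\ell\cO$, and its constant term lies in $p\ell(1+\ell\cO)$. Since $\ell$ is unramified, Eisenstein's criterion at a prime of $F$ above $\ell$ shows that $f$ is irreducible over $F$. Let $a_r$ be a root. Then $\cO[a_r]\cong\cO[z]/(f)$. The embeddings of $F(a_r)$ correspond to the pairs consisting of $\sigma\in\Sigma$ and a zero of $\sigma(f)$.

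By (B) and the induction hypothesis, the fraction of these embeddings in a cell $C\times S$ is at most
\[
(1+\eta)^2P_C\,\mu_C(S)\leq(1+\epsilon)\Pr(\mathbf{h}\in C\times S),
\]
and it is zero if $P_C=0$. This is the first property. Since $f\equiv z^{\kappa d}\pmod p$, the second property holds with $D_r=\kappa d$. This proves Lemma \ref{le:alg}.

\section*{Appendix II\\Outer Bounds Beyond the Cut-set Bound}
We prove Theorem \ref{th:conv}. All information quantities here are in nats and are conditioned on all channel matrices. Capital letters denote sequences of length $n$, and channel coefficients act slot by slot. Write the first two hops as $Y=\bH X+Z$ and $Y'=\mathbf{G}U+Z'$. The $X_i$ are independent, and $U_j$ is a function of $Y_j$.

\subsection*{A Weak Cross Link}
Part (a) follows the pattern of the two-unicast DoF converses in \cite{SA2}. Fano's inequality gives, up to $o(n)$,
\begin{align*}
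nR_1&\leq I(W_1;Y_1')\leq\hh(Y_1')-\hh(Y_1'|W_1,Y_1),\\
nR_2&\leq I(W_2;Y_1,Y_1',Y_2'|W_1)\leq\hh(Y_1|W_1)+\hh(Y_1'|W_1,Y_1)+\hh(Y_2'|Y_1,Y_1')-3n\ln(\pi e).
\end{align*}
When these are added, $\hh(Y_1'|W_1,Y_1)$ cancels. By Lemma \ref{le:cut},
\[
\hh(Y_1')-n\ln(\pi e)\leq n\ln(e+4P),\qquad\hh(Y_1|W_1)-n\ln(\pi e)\leq nE\ln(e+P|h|^2).
\]
Since $Y_1$ determines $U_1$, subtracting a function of $(Y_1,Y_1')$ from $Y_2'$ leaves $Z_2'-(g_{22}/g_{12})Z_1'$. Hence
\[
\hh(Y_2'|Y_1,Y_1')-n\ln(\pi e)\leq nE\ln(1+|g_{22}/g_{12}|^2)=n.
\]
This proves (\ref{eq:weak}).

\subsection*{A Linear Gap for Rayleigh Fading}
A linear gap is known for certain non-fading networks \cite{WO}. For part (b) we use Courtade's strong entropy power inequality \cite[Theorem 2]{Cou}, in the following form. Let $A$ and $B$ be independent random vectors in $\mathbb{C}^n$, let $B$ be Gaussian, and let $A\to A+B\to V$ be a Markov chain. Then
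\begin{equation}\label{eq:sepi}
e^{(\hh(A+B)-I(A;V))/n}\geq e^{(\hh(A)-I(A+B;V))/n}+e^{\hh(B)/n}.
\end{equation}
The same holds with all hypotheses and quantities conditioned on a further variable.

Let $\Lambda=E\ln|\det\bH|^2$. By (\ref{eq:logdet}), $\Lambda=K\ln K-K+o(K)$. Write an achievable sum rate as $R=K\ln P+\Lambda-K\theta$. Below, $o(1)$ tends to zero as $n\to\infty$, then $P\to\infty$, then $K\to\infty$. By Fano's inequality, $I(X;Y)$, $I(X;Y')$, and $I(U;Y')$ are all at least $nR-o(n)$.

Let $\mathbf{g}_j$ be column $j$ of $\mathbf{G}$, and let $r_j$ be its distance from the span of the later columns. Then $\prod_jr_j=|\det\mathbf{G}|$. Put $V_j=r_jU_j+N_j$, where the $N_j$ are fresh standard Gaussian noises. Split $Z_j=Z_j^a+Z_j^b$ into independent Gaussian parts of variance $1/2$, and put $A_j=Y_j-Z_j^b$. Define
\[
\alpha_1=\sum_j\frac{I(Y_j;V_j|X)}{nK},\quad\alpha_2=\sum_j\frac{\hh(Y_j|V_j)-\hh(Z_j)}{nK},\quad\alpha_3=\sum_j\frac{\hh(Y_j)-\hh(A_j)}{nK}.
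\]
Apply (\ref{eq:sepi}) to $(A_j,Z_j^b,V_j)$ and divide by $e^{\hh(Y_j|V_j)/n}$. The Markov chain $X\to A_j\to Y_j\to V_j$ gives $I(Y_j;V_j)-I(A_j;V_j)\leq I(Y_j;V_j|X)$. Averaging over $j$, using the convexity of $\ln(e^x+e^y)$, yields
\begin{equation}\label{eq:three}
e^{\alpha_1}\geq e^{-\alpha_3}+\tfrac12e^{-\alpha_2}.
\end{equation}

\emph{1) Bound on $\alpha_1$:} Given $X$, the $U_j$ are independent. From $(Y',U_1,\ldots,U_{j-1})$, subtraction and projection produce $r_jU_j$ plus independent standard noise. The chain rule and Lemma \ref{le:cut} thus give
\[
nK\alpha_1\leq I(U;Y'|X)=I(U;Y')-I(X;Y')\leq nK(\theta+o(1)).
\]

\emph{2) Bound on $\alpha_2$:} Let $\mathbf{D}=\operatorname{diag}(r_1,\ldots,r_K)$. Then $Y'-\mathbf{G}\mathbf{D}^{-1}V=Z'-\mathbf{G}\mathbf{D}^{-1}N$. By Hadamard's inequality and $r_j\leq\|\mathbf{g}_j\|$,
\[
I(U;Y'|V)\leq nE\ln\det(\bI+\mathbf{D}^{-1}\mathbf{G}^\dagger\mathbf{G}\mathbf{D}^{-1})\leq nE\sum_j\ln\frac{2\|\mathbf{g}_j\|^2}{r_j^2}\leq n(K\ln(2K)-\Lambda).
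\]
Since $Y\to V$ is a product channel, $\sum_jI(Y_j;V_j)\geq I(U;V)\geq I(U;Y')-I(U;Y'|V)$.

Let $\chi$ be the largest squared column norm of $\bH$. It is the maximum of $K$ Gamma variables of shape $K$, so $E\chi=K+o(K)$. Let $\bar P_t$ be the average of the source powers in slot $t$, given the channels. Independence of the sources, concavity, and (\ref{eq:pc}) give
\[
\sum_j\big(\hh(Y_j)-\hh(Z_j)\big)\leq K\sum_tE\ln(1+\chi[t]\bar P_t)\leq nK\ln(e+PE\chi).
\]
Combining these bounds,
\[
\alpha_2\leq\theta+\ln(2K^2)-2\Lambda/K+o(1)=\theta+2+\ln2+o(1).
\]

\emph{3) Bound on $\alpha_3$:} Let $\mathbf{F}$ be the diagonal part of $\bH$, and let $T=\mathbf{F}X+Z^a$. The signal $Y_j$ is $T_j+Z_j^b$ plus an independent term. By data processing,
\[
\hh(Y_j)-\hh(A_j)=I(Z_j^b;Y_j)\leq\hh(T_j+Z_j^b)-\hh(T_j).
\]
By Lemma \ref{le:cut}, $\sum_j\hh(T_j+Z_j^b)\leq\hh(Z)+n(K\ln P+E\ln|\det\mathbf{F}|^2+o(1))$. Also, $\sum_j\hh(T_j)=\hh(Z)-nK\ln2+I(X;T)$. Let $Y^\circ$ be $\bH X$ plus fresh standard noise. Subtracting $\bH\mathbf{F}^{-1}T$ from $Y^\circ$ shows that
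\[
I(X;T)\geq I(X;Y^\circ)-I(X;Y^\circ|T)\geq nR-o(n)-nE\ln\det\big(\bI+\tfrac12(\bH\mathbf{F}^{-1})^\dagger\bH\mathbf{F}^{-1}\big).
\]
Therefore
\[
K\alpha_3\leq K\theta-\Lambda+E\ln\det(\bH^\dagger\bH+2\mathbf{F}^\dagger\mathbf{F})+o(1).
\]
Expand this determinant in principal minors of $\bH^\dagger\bH$. The Gram determinant of $K-l$ columns has mean $K!/l!$, and it is independent of the other $l$ columns. Thus
\[
E\det(\bH^\dagger\bH+2\mathbf{F}^\dagger\mathbf{F})=\sum_{l=0}^K\binom Kl2^l\frac{K!}{l!}\leq K!\sum_{l\geq0}\frac{(2K)^l}{(l!)^2}\leq K!\,e^{2\sqrt{2K}}.
\]
Since $\ln K!=\Lambda+o(K)$, Jensen's inequality gives $\alpha_3\leq\theta+o(1)$.

Substituting the three bounds in (\ref{eq:three}) gives $e^{2\theta}\geq1+1/(4e^2)-o(1)$. Since $\frac12\log(1+1/(4e^2))>0.023$, the loss $\theta\log e$ exceeds $1/50$ bit per user for large $K$ and $P$. Finally, $E\ln\det(\bI+P\bH\bH^\dagger)\geq K\ln P+\Lambda$. This proves part (b).

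\begin{thebibliography}{99}
\bibitem{ADT} A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, ``Wireless network information flow: A deterministic approach,'' arXiv:0906.5394.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 54, 2008.
\bibitem{NGJV} B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, ``Ergodic interference alignment,'' arXiv:0901.4379.
\bibitem{JCJ} S.-W. Jeon, S.-Y. Chung, and S. A. Jafar, ``Degrees of freedom region of a class of multi-source Gaussian relay networks,'' arXiv:1005.1715.
\bibitem{Gou} T. Gou, S. A. Jafar, C. Wang, S.-W. Jeon, and S.-Y. Chung, ``Aligned interference neutralization and the degrees of freedom of the $2\times2\times2$ interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.
\bibitem{SA} I. Shomorony and A. S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' arXiv:1210.2143.
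\bibitem{JWG} S.-W. Jeon, C.-Y. Wang, and M. Gastpar, ``Approximate ergodic capacity of a class of fading 2-user 2-hop networks,'' arXiv:1210.2182.
\bibitem{NNW} U. Niesen, B. Nazer, and P. Whiting, ``Computation alignment: Capacity approximation without noise accumulation,'' arXiv:1108.6312.
\bibitem{NG} B. Nazer and M. Gastpar, ``Compute-and-forward: Harnessing interference through structured codes,'' arXiv:0908.2119.
\bibitem{KOE} R. Kolte, A. \"Ozg\"ur, and A. El Gamal, ``Capacity approximations for Gaussian relay networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{LCL} S. Lyu, A. Campello, and C. Ling, ``Ring compute-and-forward over block-fading channels,'' arXiv:1805.02073.
\bibitem{HC} S.-N. Hong and G. Caire, ``On interference networks over finite fields,'' arXiv:1308.0870.
\bibitem{FS} M. Fekete and G. Szeg\H{o}, ``On algebraic equations with integral coefficients whose roots belong to a given point set,'' \emph{Math. Z.}, vol. 63, 1955.
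\bibitem{Smith} A. Smith, ``Algebraic integers with conjugates in a prescribed distribution,'' arXiv:2111.12660.
\bibitem{OS} B. J. Orloski and N. Talebizadeh Sardari, ``Limiting distributions of conjugate algebraic integers,'' arXiv:2302.02872.
\bibitem{SA2} I. Shomorony and A. S. Avestimehr, ``Two-unicast wireless networks: Characterizing the degrees of freedom,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, 2013.
\bibitem{WO} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' arXiv:1606.01374.
\bibitem{Cou} T. A. Courtade, ``Strengthening the entropy power inequality,'' arXiv:1602.03033.
\end{thebibliography}
\end{document}
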